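\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\LL{{\mathbb L}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\BB{{\mathcal B}}
\def\mm{{\mathfrak m}}
\def\bd{{\mathbf d}}
\def\ba{{\mathbf a}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[On the motive of the nested Hilbert schemes]
{On the motive of the nested Hilbert schemes of points on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
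\keywords{Nested Hilbert scheme, Grothendieck ring of varieties}
\maketitle

\section{Introduction}

Fix a smooth quasiprojective surface $S$. The ground field $k$ is
algebraically closed and has characteristic $0$. For a sequence of integers
$\bd=(0=d_0\le d_1\le\dots\le d_r=d)$, the nested Hilbert scheme
$$S^{[n+\bd]}=S^{[n,n+d_1,\dots,n+d_r]}$$
parametrizes chains $Z_0\subset\dots\subset Z_r$ of finite subschemes of $S$,
with $Z_i$ of length $n+d_i$. We extend G\"ottsche's formula \cite{Go} for the
class of $S^{[n]}$ in the Grothendieck ring of varieties $K_0(V_k)$ to all of
these schemes.

\begin{thm}\label{mainthm}
There is a polynomial $P_{S,\bd}\in K_0(V_k)[t]$ of degree at most
$\binom d2$ such that
$$\sum_{n\ge0}[S^{[n+\bd]}]t^n=
\frac{P_{S,\bd}(t)}{\prod_{j=1}^d(1-\LL^jt^j)}\;
\prod_{j\ge1}\Big(\sum_{a\ge0}[S^{(a)}]\,\LL^{a(j-1)}t^{aj}\Big).$$
\end{thm}

Here $\LL=[\A^1]$, and $S^{(a)}$ is the $a$-th symmetric power. The identity
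holds in $K_0(V_k)[[t]]$ itself: no class is inverted. In particular the
classes with $n\le\binom d2$ determine those for all $n$. For every $\bd$ there
are surfaces for which the degree bound is attained (Remark \ref{sharp}).

For $d=0$ and $d=1$ the polynomial is constant, equal to $1$ and $[S]$
respectively. These two cases are Theorems 1.1 and 5.1 of \cite{Go}; the
corresponding Chow motives were determined in \cite{dC-M1},\cite{dC-M2}. For
$d\ge2$ the nested Hilbert schemes are in general singular \cite{Ch}. By
\cite{G-L-M} their classes are determined by those of the punctual nested
Hilbert schemes. The latter have been computed for the nestings $(n,n+1)$
\cite{Ch}, $(n,n+1,n+2)$ \cite{Bo}, and $(2,n)$, $(3,n)$ \cite{F-G-L-R}. The
closest earlier result is due to Fasola, Graffeo, Lewa\'nski and Ricolfi
\cite{F-G-L-R}. They prove the analogue of Theorem \ref{mainthm} for the Euler
numbers of the punctual schemes, with the degree bound $\frac54d^2-2d+1$, and
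they ask for a motivic refinement of their method.

We also give a closed formula for $[\GL_d]P_{S,\bd}$ which involves only
sheaves of length $d$ (Theorem \ref{closed}). Then we treat nestings in which
an initial part of the chain has fixed lengths (Theorem \ref{initial}). This
shows that the shape of the formulas of \cite{F-G-L-R} for $(2,n)$ and $(3,n)$
is a general phenomenon. In the last section we find that one value of the
punctual numerator is the number of conjugacy classes of the unitriangular
group.

Filtering an ideal by the powers of one coordinate is a classical device, see
\cite{Lu},\cite{E-S},\cite{C-V}. We apply it to a pair of ideals while keeping
their quotient fixed. The normal form in Lemma \ref{moduli} is in the spirit of
Belitskii's algorithm \cite{Be}. The proof of Theorem \ref{closed} is modelled
on the Hall algebra arguments of \cite{Br},\cite{S-T}. Evseev \cite{Ev} proved
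a parallel recursion, also with the bound $\binom d2$, for the numbers of
unipotent conjugacy classes in parabolic subgroups of general linear groups.
The relation between nested Hilbert schemes and commuting matrices in parabolic
subalgebras is studied in \cite{B-E}.

\section{The Grothendieck ring of varieties and its power structure}

A variety is a separated scheme of finite type over a field. A constructible
set is regarded as a disjoint union of reduced locally closed pieces, so it has
a class in the Grothendieck ring. By \cite{Gi-So},\cite{Gu-Na} every identity in
$K_0(V_k)$ gives one in the Grothendieck ring of Chow motives. It also gives
one for Hodge--Deligne polynomials if $k=\C$.

\begin{rem}\label{fibre}
Here $k$ may be any field. Let $X_i\to Y$ be finitely many morphisms of
$k$-varieties and let $a_i\in\Z[\LL]$. Assume that $\sum_ia_i[(X_i)_y]=0$ in
$K_0(V_{k(y)})$ for every point $y$ of the scheme $Y$. Then
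$\sum_ia_i[X_i]=0$. Indeed, the finitely many relations used at a generic point
of $Y_{red}$ extend over a nonempty open set, and we conclude by noetherian
induction. In particular $[X]=[Y]$ if a morphism $X\to Y$ is bijective on
$\kappa$-valued points for all fields $\kappa\supset k$.
\end{rem}

For a quasiprojective variety $X$ put $\zeta_{[X]}(z)=\sum_a[X^{(a)}]z^a$. This
extends to all of $K_0(V_k)$ by the rule $\zeta_{b+c}=\zeta_b\zeta_c$. Totaro's
lemma \cite[Lemma 4.4]{Go} gives
\begin{equation}\label{totaro}
\zeta_{\LL b}(z)=\zeta_b(\LL z).
\end{equation}
If $M$ runs through the nonconstant monomials in $t,s_1,\dots,s_r$, we put
$$\Exp\Big(\sum_Mb_MM\Big)=\prod_M\zeta_{b_M}(M).$$
Every series with constant term $1$ is $\Exp(f)$ for a unique $f$.

\begin{nota}
$H^{[n+\bd]}$ is the punctual nested Hilbert scheme, which parametrizes the
chains in $\A^2$ supported at the origin. We write
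$$s^{\bd}=\prod_{i=1}^rs_i^{d_i-d_{i-1}},\qquad
(w)_d=\prod_{j=1}^d(1-w^j),\qquad
Z(q,t)=\prod_{j\ge1}\frac1{1-q^{j-1}t^j}.$$
The monomial $s^\bd$ has total degree $d$.
\end{nota}

\begin{thm}[\cite{G-L-M}]\label{power}
Fix $r$. If $\sum_{n,\bd}[H^{[n+\bd]}]t^ns^\bd=\Exp(f)$, then
$$\sum_{n,\bd}[S^{[n+\bd]}]t^ns^\bd=\Exp([S]f).$$
\end{thm}

In \cite{G-L-M} the field is $\C$, and this implies the statement over $k$.
Indeed, $S$ is defined over an algebraically closed subfield $k_0$ which embeds
in $\C$. The map $K_0(V_{k_0})\to K_0(V_\C)$ is injective, because a relation
over $\C$ can be spread out over a $k_0$-variety and specialized at a closed
point.

Let $\BB_d\subset K_0(V_k)[[t]]$ be the set of series $P(t)/(\LL t)_d$, where
$P$ is a polynomial of degree at most $\binom d2$. Let $\BB_+$ be the set of
series $\sum_{\bd\ne0}f_\bd(t)s^\bd$ with $f_\bd\in\BB_d$.

\begin{lem}\label{exp}
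$\Exp$ maps $\BB_+$ bijectively onto $1+\BB_+$.
\end{lem}

\begin{proof}
The Gaussian binomial coefficient $(w)_{d+e}/((w)_d(w)_e)$ is a polynomial of
degree $de$. Hence $\BB_d\BB_e\subset\BB_{d+e}$, and $1+\BB_+$ is a group under
multiplication. To see that $\Exp(\BB_+)\subset1+\BB_+$, it therefore suffices
to consider $f=bt^is^\bd/(\LL t)_d$ with $b\in K_0(V_k)$ and $i\le\binom d2$.

Write $1/(w)_d=\sum_jw^{n_j}$, with repetitions among the $n_j$. By
\eqref{totaro}
$$\Exp(f)=\prod_j\zeta_b(w^{n_j}t^is^\bd)\Big|_{w=\LL t}.$$
The coefficient of $(t^is^\bd)^N$ in the product is a $K_0(V_k)$-linear
combination of the series $m_\mu(w^{n_1},w^{n_2},\dots)\in\Z[[w]]$, where the
$m_\mu$ are the monomial symmetric functions of degree $N$. Express $m_\mu$
through power sums. Then this series becomes a $\Q$-linear combination of
products $\prod_j1/(w^{\nu_j})_d$ with $\sum_j\nu_j=N$. Now $(w^\nu)_d$ divides
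$(w)_{\nu d}$, and $\prod_j(w)_{\nu_jd}$ divides $(w)_{Nd}$. So
$(w)_{Nd}\,m_\mu(w^{n_1},w^{n_2},\dots)$ is a polynomial of degree at most
$$\tbinom{Nd+1}2-N\tbinom{d+1}2=\tbinom{Nd}2-N\tbinom d2,$$
and its coefficients are integers. As $i\le\binom d2$, the coefficient of
$(s^\bd)^N$ in $\Exp(f)$ lies in $\BB_{Nd}$.

Conversely, let $F\in1+\BB_+$, and let $f$ be the part of $F-1$ of lowest
degree in the $s_i$. Then $F/\Exp(f)$ lies in $1+\BB_+$ and agrees with $1$ to
higher order. Iterating, we get surjectivity.
\end{proof}

\section{The stratification of $H^{[n+\bd]}$}

The constructions of this section, and Proposition \ref{mainprop}, are valid
over any field $k$. Let $\kappa\supset k$ be a field. Put $R=\kappa[[x,y]]$ and
$D=\kappa[[x]]=R/yR$. For an ideal $I\subset R$ of finite colength let
$I_j=I\cap y^jR$. Then
$$I_j/I_{j+1}=x^{\lambda_j}y^jD,\qquad\lambda_0\ge\lambda_1\ge\cdots.$$
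We put $m_j=\lambda_{j-1}-\lambda_j$ and $m(I)=(m_1,m_2,\dots)$. The colength
of $I$ is $\sum_j\lambda_j=\sum_jjm_j$.

A \emph{marked module} over $\kappa$ is an $R$-module $T$ of finite length
together with
\begin{enumerate}
\item submodules $T=T^0\supset T^1\supset\cdots$, zero for large $j$, such that
$yT^j\subset T^{j+1}$;
\item a generator $\tau_j$ of each layer $T^j/T^{j+1}$.
\end{enumerate}
Thus $T^j/T^{j+1}\simeq D/x^{l_j}$, where $l_j=0$ is allowed. Isomorphisms have
to respect the $T^j$ and the $\tau_j$. The automorphism group of $T$ is
$1+N(T)$, where
$$N(T)=\{\theta\in\Hom_R(T,T)\mid\theta T^j\subset T^{j+1}\text{ for all }j\}.$$
We put $u(T)=\dim N(T)$. The isomorphisms between two marked modules with the
same $l_j$ are the solutions of an inhomogeneous system of linear equations.
So being isomorphic is a constructible condition, and it is not affected by
field extension.

If $J\subset I$ are ideals of finite colength, then $T=I/J$ is a marked module.
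We take $T^j=I_j/J_j$, and $\tau_j$ is the image of the generator
$x^{\lambda_j}y^j$ of $I_j/I_{j+1}$. With $m=m(I)$ we have
\begin{equation}\label{compat}
y\tau_{j-1}=x^{m_j}\tau_j\quad\text{in }T^j/T^{j+1},\qquad j\ge1.
\end{equation}
We call a marked module \emph{compatible} with $m$ if it satisfies
\eqref{compat}.

Marked modules can be built up one layer at a time. Let $T'$ be a marked module
and $l\ge0$. A \emph{cocycle} is a pair $(a,b)\in T'\oplus T'$ with $x^la=yb$.
It defines a module
$$T=(T'\oplus Rg)/(yg-a,\ x^lg-b).$$
The relations between $y$ and $x^l$ are generated by the obvious one, so $T'$
embeds in $T$, with quotient $D/x^l$. We mark $T$ by $T^1=T'$ and $\tau_0=g$,
shifting the indices of $T'$ by one. Every marked module with $T^1=T'$ and
$l_0=l$ arises in this way.

\begin{lem}\label{cocycle}
The cocycles which define a marked module isomorphic to $T$ form an affine
subspace $\Omega(T)\subset T'\oplus T'$ of dimension $\dim T'+u(T')-u(T)$.
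\end{lem}

\begin{proof}
Let $T$ be defined by $(a,b)$. Consider the linear map
$$\psi:N(T')\oplus T'\to T'\oplus T',\qquad
(\theta,c)\mapsto(\theta a-yc,\ \theta b-x^lc).$$
An isomorphism from $T$ to the module defined by $(a',b')$ restricts to some
$1+\theta$ on $T'$ and sends $g$ to $g+c$ with $c\in T'$. A pair $(\theta,c)$
defines such an isomorphism if and only if $(a',b')=(a,b)+\psi(\theta,c)$.
Therefore $\Omega(T)=(a,b)+\operatorname{im}\psi$ and $\ker\psi\simeq N(T)$.
\end{proof}

\begin{lem}\label{moduli}
Let $\ell=(\ell_1,\dots,\ell_h)$ be a sequence of positive integers. There is a
$k$-variety $Y_\ell$ with a family of marked modules which, for every field
$\kappa\supset k$, identifies $Y_\ell(\kappa)$ with the set of isomorphism
classes of marked modules over $\kappa$ with layers of lengths
$\ell_1,\dots,\ell_h,0,0,\dots$.
\end{lem}

\begin{proof}
For $h=0$ we take a point. Let $Y'$ be the variety for $(\ell_2,\dots,\ell_h)$,
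with its family $T'$. After stratifying $Y'$ we can assume that $T'$ and
$N(T')$ are trivial vector bundles, and we fix trivializations. By Lemma
\ref{cocycle}, the isomorphism classes over a given point of $Y'$ correspond to
affine subspaces $\Omega$ which partition the space of cocycles.

Call a coordinate of $T'\oplus T'$ a pivot of $\Omega$ if, on the direction
space of $\Omega$, it is not a linear combination of the earlier coordinates.
The pivots form a coordinate system on $\Omega$. So $\Omega$ has exactly one
point at which they all vanish, and this point is not changed by field
extension. The pivots are determined by ranks of submatrices of $\psi$. Hence
these distinguished points form a constructible subset $Y_\ell$ of the variety
of all cocycles over $Y'$.
\end{proof}

Let $T$ be a marked module. Let $p_1<\dots<p_h$ be the positions of its nonzero
layers, and let $\ell_1,\dots,\ell_h$ be their lengths. For $i\ge2$
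multiplication by $y$ maps the layer at $p_{i-1}$ to the layer at $p_i$. We
write
$$y\tau_{p_{i-1}}=c_i\tau_{p_i},\qquad c_i\in D/x^{\ell_i},$$
and we put $c_1=0$ and $\ell_0=0$. Let $v_i$ be the $x$-adic valuation of $c_i$,
with $v_i=\ell_i$ if $c_i=0$. As $x^{\ell_{i-1}}c_i=0$, we have
\begin{equation}\label{ineq}
0\le\ell_i-v_i\le\ell_{i-1},\qquad1\le i\le h.
\end{equation}
The \emph{type} of $T$ is $\sigma=(\ell,v,u(T))$. We only consider types which
occur over some field $\kappa\supset k$. There are finitely many of them with
given length $d=\sum_i\ell_i$.

We call $T$ \emph{normal} if $p_i=i-1$ and $c_i=x^{v_i}$ for all $i$. Any $T$
can be normalized as follows. If $c_i\ne0$, write $c_i=\epsilon_ix^{v_i}$ with
$\epsilon_i$ a polynomial of degree less than $\ell_i-v_i$. If $c_i=0$, put
$\epsilon_i=1$. Then replace $\tau_{p_i}$ by
$\epsilon_1\cdots\epsilon_i\tau_{p_i}$ and delete the zero layers. This can be
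reversed if $p$ and $c$ are known. So a marked module of type $\sigma$ is the
same as a triple consisting of
\begin{enumerate}
\item a sequence $p=(0\le p_1<\dots<p_h)$,
\item elements $c_i\in D/x^{\ell_i}$ of valuation $v_i$,
\item a normal marked module of type $\sigma$.
\end{enumerate}

Let $Y_\sigma\subset Y_\ell$ be the constructible set of normal modules of type
$\sigma$. For a module $T$ of length $d$, let $\Fl^\bd(T)$ be the variety of
chains of submodules of colengths $d_0,\dots,d_r$. These chains are not
required to have any relation to the marking. Let $Y_\sigma^\bd\to Y_\sigma$ be
the family of the $\Fl^\bd(T)$.

A point of $H^{[n+\bd]}$ consists of ideals $J\subset I$ of colengths $n+d$ and
$n$, and a point of $\Fl^\bd(I/J)$. Let $H^{[n+\bd]}_\sigma$ be the
constructible subset on which $I/J$ has type $\sigma$. The punctual form of
Theorem \ref{mainthm} holds on each of these strata.

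\begin{prop}\label{mainprop}
For each type $\sigma$ of length $d$ there is a polynomial $g_\sigma\in\Z[q,t]$
of degree at most $\binom d2$ in $t$ such that
$$\sum_{n\ge0}[H^{[n+\bd]}_\sigma]t^n=
[Y^\bd_\sigma]\,\frac{g_\sigma(\LL,t)}{(\LL t)_d}\,Z(\LL,t).$$
For $d=0$ we have $g_\sigma=1$.
\end{prop}

This implies Theorem \ref{mainthm}. Summing over $\sigma$ gives
\begin{equation}\label{punctual}
\sum_{n\ge0}[H^{[n+\bd]}]t^n=\frac{P_\bd(t)}{(\LL t)_d}Z(\LL,t),\qquad
P_\bd(t)=\sum_\sigma[Y_\sigma^\bd]\,g_\sigma(\LL,t).
\end{equation}
By Lemma \ref{exp} we get
$\sum_{n,\bd}[H^{[n+\bd]}]t^ns^\bd=Z(\LL,t)\Exp(f)$ with $f\in\BB_+$. We also
have $Z(\LL,t)=\Exp(\sum_{j\ge1}\LL^{j-1}t^j)$. Hence Theorem \ref{power} and
\eqref{totaro} give
\begin{equation}\label{global}
\sum_{n,\bd}[S^{[n+\bd]}]t^ns^\bd=
\Exp([S]f)\prod_{j\ge1}\zeta_{[S]}(\LL^{j-1}t^j).
\end{equation}
Finally $\Exp([S]f)\in1+\BB_+$, again by Lemma \ref{exp}.

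\section{Proof of the main result}

The proof of Proposition \ref{mainprop} has two parts. We first show that the
pairs of ideals with a given marked quotient have the class of an affine space.
Then we sum the resulting monomials.

\begin{lem}\label{affine}
Let $m=(m_1,m_2,\dots)$ be a sequence of nonnegative integers, almost all zero.
Let $T$ be a marked module over $\kappa$ which is compatible with $m$. Let
$X(m,T)$ be the constructible set of pairs $J\subset I$ with $m(I)=m$ and
$I/J\simeq T$ as marked modules. Then
$$\delta(m,T):=\sum_{j\ge1}(j-1)m_j+\sum_{j\ge1}l_j-u(T)$$
is nonnegative, and $[X(m,T)]=\LL^{\delta(m,T)}$ in $K_0(V_\kappa)$.
\end{lem}

\begin{proof}
Put $\lambda_j=\sum_{i>j}m_i$, $m'=(m_2,m_3,\dots)$ and $T'=T^1$. After finitely
many such shifts we reach $m=0$, $T=0$, where $X(m,T)$ is a point. So we can use
induction. Consider
$$X(m,T)\to X(m',T'),\qquad(I,J)\mapsto(y^{-1}I_1,\ y^{-1}J_1).$$
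By Remark \ref{fibre} it suffices to parametrize the fibre over any
field-valued point by an affine space of dimension
$$\delta(m,T)-\delta(m',T')=\lambda_1+l_1+u(T')-u(T).$$
The parametrization will be bijective over all field extensions.

So we extend $\kappa$, and fix $J_1\subset I_1$ together with an isomorphism of
marked modules $I_1/J_1\simeq T'$. Let $\phi:I_1\to T'$ be the projection.
Choose $f_1\in I_1$ congruent to $x^{\lambda_1}y$ modulo $y^2$.

The possible ideals $I$ are the $I_1+Rf$ with $f\equiv x^{\lambda_0}$ modulo $y$
and $yf\in I_1$. The ideal $I$ determines $f$ modulo $I_1$. Thus $I$ corresponds
to the element $\xi=yf\in x^{m_1}f_1+I_2$, taken modulo $yI_1$. Comparing
colengths in $y^2R$, we see that $\dim I_2/yI_1=\lambda_1$. Choose a vector
space complement $W$ of $yI_1$ in $I_2$. Then the ideals $I$ are parametrized by
the affine space $\Xi=x^{m_1}f_1+W$.

For given $I$, the possible ideals $J$ are the $J_1+R(x^{l_0}f-\tilde b)$ with
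$\tilde b\in I_1$ and $y(x^{l_0}f-\tilde b)\in J_1$. The ideal $J$ determines
$\tilde b$ modulo $J_1$. Thus $J$ corresponds to an element
$b=\phi(\tilde b)\in T'$ such that $(\phi(\xi),b)$ is a cocycle. This cocycle
defines the marked module $I/J$. Therefore our fibre is parametrized by the
zero set of the affine linear map
$$\rho:\Xi\times\Omega(T)\to T',\qquad(\xi,(a,b))\mapsto\phi(\xi)-a.$$

We claim that the image of $\rho$ is $T^2$. Modulo $T^2$ we have
$\phi(\xi)=x^{m_1}\tau_1$ and $a=y\tau_0$. These agree by \eqref{compat}, so the
image is contained in $T^2$. On the other hand, the direction space of
$\Omega(T)$ contains all $(yc,x^{l_0}c)$ with $c\in T'$. So the image of the
linear part of $\rho$ contains $\phi(W)+yT'=\phi(I_2)=T^2$. This proves the
claim.

It follows that $\rho^{-1}(0)$ is a nonempty affine space. By Lemma
\ref{cocycle} its dimension is
$$\lambda_1+\dim T'+u(T')-u(T)-\dim T^2=\lambda_1+l_1+u(T')-u(T),$$
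as required.
\end{proof}

\begin{nota}
Fix a type $\sigma=(\ell,v,u)$ of length $d$. For $1\le i\le h$ we define
$\alpha_i,\beta_i\in\Z[q,z]$. If $v_i=\ell_i$, let
$\alpha_i=\beta_i=z^{\ell_i}$. If $v_i<\ell_i$, let
$$\alpha_i(z)=q^{\ell_i-v_i-1}(q-z)z^{v_i},\qquad
\beta_i(z)=q^{\ell_i-v_i-1}(q-1)z^{\ell_i}.$$
In both cases $\alpha_i(1)=\beta_i(1)$, and only powers $z^e$ with
$v_i\le e\le\ell_i$ occur. With $p_0=-1$ put
$$G(q,w)=\sum_{0\le p_1<\dots<p_h}\ \prod_{i:\,p_i=p_{i-1}+1}\alpha_i(w^{p_i})
\prod_{i:\,p_i>p_{i-1}+1}\beta_i(w^{p_i}).$$
The sum converges in $\Z[q][[w]]$, because every $\beta_i$ is divisible by $z$.
\end{nota}

\begin{lem}\label{sum}
The series $\Phi(q,t)=q^{-u}G(q,qt)Z(q,t)$ lies in $\Z[q][[t]]$, and
$$\sum_{n\ge0}[H_\sigma^{[n+\bd]}]t^n=[Y_\sigma^\bd]\,\Phi(\LL,t).$$
\end{lem}

\begin{proof}
Fix $m$ and $p$. For a marked module of type $\sigma$ with positions $p$,
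condition \eqref{compat} is empty unless $j=p_i$ for some $i$. For $j=p_i\ge1$
it says
\begin{equation}\label{cond}
\begin{cases}
c_i=x^{m_{p_i}}\text{ in }D/x^{\ell_i}&\text{if }p_i=p_{i-1}+1,\\
m_{p_i}\ge\ell_i&\text{if }p_i>p_{i-1}+1.
\end{cases}
\end{equation}
Let $\Gamma_{m,p}$ be the variety of those $c=(c_i)$ with valuations $v_i$ for
which \eqref{cond} holds. It is empty or a product of copies of $\A^1$ and
$\A^1\smallsetminus\{0\}$. Let $\gamma_{m,p}\in\Z[q]$ be, correspondingly, zero
or the product of the factors $q$ and $q-1$. For given $m$ it is nonzero for
only finitely many $p$. If $\Gamma_{m,p}\ne\emptyset$, then by Lemma
\ref{affine}
$$\delta_{m,p}:=\sum_{j\ge1}(j-1)m_j+\sum_{i:\,p_i\ge1}\ell_i-u\ge0.$$

Let $X\subset H_\sigma^{[n+\bd]}$, with $n=\sum_jjm_j$, be the locus with the
invariants $m$ and $p$. Let $X'\subset X\times\Gamma_{m,p}\times Y_\sigma$ be the
constructible set on which $I/J$ is isomorphic to the marked module given by
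the triple $(p,c,T)$. By Lemma \ref{moduli}, $X'\to X$ is bijective on
field-valued points. By Lemma \ref{affine} and Remark \ref{fibre}, the fibre of
$X'$ over a point $(c,T)$ has the class $\LL^{\delta_{m,p}}[\Fl^\bd(T)]$. Using
Remark \ref{fibre} once more we get
$$[X]=\LL^{\delta_{m,p}}\gamma_{m,p}(\LL)[Y_\sigma^\bd].$$

It remains to show that
$\sum_{m,p}q^{\delta_{m,p}}\gamma_{m,p}(q)t^{\sum jm_j}=\Phi(q,t)$. We fix $p$
and take out the factor $q^{-u}$. Then the sum over $m$ is a product of sums
over the individual $m_j$. Put $z=(qt)^j$. The value $m_j$ has the weight
$(z/q)^{m_j}$. If $j$ is not one of the $p_i$, the sum over $m_j$ is
$(1-z/q)^{-1}$, which is the $j$-th factor of $Z(q,t)$.

If $j=p_i$, we also have the factor $q^{\ell_i}$ and the choice of $c_i$. After
dividing by the $j$-th factor of $Z(q,t)$ we obtain the following.
\begin{enumerate}
\item If $v_i=\ell_i$, then $c_i=0$, and both lines of \eqref{cond} say
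$m_j\ge\ell_i$. We get $q^{\ell_i}(z/q)^{\ell_i}=z^{\ell_i}$.
\item If $v_i<\ell_i$ and $p_i=p_{i-1}+1$, then $m_j=v_i$ and $c_i=x^{v_i}$. We
get $q^{\ell_i}(z/q)^{v_i}(1-z/q)=\alpha_i(z)$.
\item If $v_i<\ell_i$ and $p_i>p_{i-1}+1$, then $m_j\ge\ell_i$, and $c_i$ is any
element of valuation $v_i$. We get
$(q-1)q^{\ell_i-v_i-1}z^{\ell_i}=\beta_i(z)$.
\end{enumerate}
A layer at $p_1=0$ contributes $1=\alpha_1(1)$. Summing over $p$ gives
$G(q,qt)$.
\end{proof}

The degree of a rational function in $w$ is the degree of its numerator minus
that of its denominator.

\begin{lem}\label{degree}
$(w)_d\,G(q,w)$ is a polynomial, and $G$ has degree at most $-d$ in $w$.
\end{lem}

\begin{proof}
Put $F_{h+1}=1$, and for $i=h,\dots,1$ define $F_i\in\Z[q][[w]][z]$ by
\begin{equation}\label{rec}
F_i(z)=\alpha_i(wz)F_{i+1}(wz)+\sum_{\nu\ge2}\beta_i(w^\nu z)F_{i+1}(w^\nu z).
\end{equation}
Then $F_i(w^{p_{i-1}})$ is the sum over $p_i,\dots,p_h$ of the product of the
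factors of index at least $i$ in the definition of $G$. So $G=F_1(w^{-1})$.

Put $L_i=\ell_i+\dots+\ell_h$ and $L_{h+1}=0$. The degree of $F_i$ in $z$ is at
most $L_i$. We claim that the coefficient of $z^e$ in $F_i$ lies in
$w^e\Z[q,w]/(w)_e$. Assume this for $F_{i+1}$, and consider its term of degree
$e'$. In the first summand of \eqref{rec} it contributes in degrees $e\ge e'$,
with a factor $w^e$ and no new denominator. In the second it contributes in
degree $e=e'+\ell_i>e'$, with a factor $w^{2e}/(1-w^e)$. This proves the claim,
and hence the first statement.

Now we expand all coefficients at $w=\infty$. For $e>0$ the expansion of
$w^{2e}/(1-w^e)$ is $-\sum_{\nu\le1}w^{\nu e}$. So in $\Q(q)((w^{-1}))[z]$
equation \eqref{rec} becomes
\begin{equation}\label{recinf}
F_i(z)=(\alpha_i-\beta_i)(wz)\,F_{i+1}(wz)
-\sum_{\nu\le0}\beta_i(w^\nu z)F_{i+1}(w^\nu z).
\end{equation}
We show by descending induction on $i$ that
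\begin{equation}\label{bound}
\deg F_i(w^{-a})\le-L_i+(a-1)\ell_{i-1}\qquad\text{for all integers }a\ge1.
\end{equation}
This is clear for $i=h+1$. For $i\le h$ put $z=w^{-a}$ in \eqref{recinf}. With
$a'=a-\nu\ge1$, the term of index $\nu$ has degree at most
$$-a'\ell_i-L_{i+1}+(a'-1)\ell_i=-L_i.$$
The first summand vanishes if $a=1$, because $\alpha_i(1)=\beta_i(1)$. If
$a\ge2$, its degree is at most
$$-(a-1)v_i-L_{i+1}+(a-2)\ell_i=-L_i+(a-1)(\ell_i-v_i).$$
By \eqref{ineq} this proves \eqref{bound}. For $i=a=1$ we get $\deg G\le-d$.
\end{proof}

Put $g_\sigma=q^{-u}(qt)_d\,G(q,qt)$. By Lemma \ref{degree} this is a polynomial
in $t$ of degree at most $\binom{d+1}2-d=\binom d2$. It is equal to
$(qt)_d\,\Phi(q,t)/Z(q,t)$, so by Lemma \ref{sum} its coefficients lie in
$\Z[q]$. Now Lemma \ref{sum} gives Proposition \ref{mainprop}, and the proof of
Theorem \ref{mainthm} is complete.

\begin{rem}\label{sharp}
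For given $\bd$, the degree of $P_{S,\bd}$ is exactly $\binom d2$ unless the
Euler number $\chi(S)$ is one of at most $d$ integers. To see this, apply $\chi$
to \eqref{global}. We have $\chi(\Exp([S]f))=\chi(\Exp(f))^{\chi(S)}$. Replace
each $s_i$ by $ts_i$ and let $t\to\infty$. The coefficient of $s_i$ in
$\chi(\Exp(f))$ is $1/(1-t)$, so $\chi(\Exp(f))$ tends to a series
$$E=1-s_1-\dots-s_r+\text{terms of higher degree}.$$
Up to sign, the coefficient of $t^{\binom d2}$ in $\chi(P_{S,\bd})$ is the
coefficient of $s^\bd$ in $E^{\chi(S)}$. This is a polynomial of degree $d$ in
$\chi(S)$, with leading coefficient $(-1)^d/\prod_i(d_i-d_{i-1})!$.
\end{rem}

\begin{exmp}\label{examples}
We write $w=\LL t$.
\begin{enumerate}
\item There are three types of length $2$:
$$\begin{array}{ccc|cc}
\ell&v&u&Y_\sigma&g_\sigma\\ \hline
(2)&(2)&0&\text{point}&1-qt\\
(1,1)&(1,0)&1&\A^1&1-t\\
(1,1)&(1,1)&1&\A^1&t
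\end{array}$$
In the last two cases the parameter is the scalar by which $x$ maps $\tau_0$ to
$\tau_1$. We get $P_{(0,2)}=1+\LL-w$ and $P_{(0,1,2)}=1+\LL$; the second agrees
with \cite{Bo}. By \eqref{global}
\begin{align*}
P_{S,(0,2)}&=[S^{(2)}]+\LL[S]+\big([S]^2-[S^{(2)}]-[S]\big)w,\\
P_{S,(0,1,2)}&=[S]^2+\LL[S]+\big([S]^2-[S]\big)w.
\end{align*}
\item By \cite{E-S} and \cite{F-G-L-R} the classes $[H^{[n,n+3]}]$ for
$n=0,1,2,3$ are
\begin{gather*}
1+\LL+\LL^2,\qquad1+\LL+2\LL^2+\LL^3,\qquad1+2\LL+3\LL^2+4\LL^3+2\LL^4,\\
1+2\LL+4\LL^2+6\LL^3+7\LL^4+3\LL^5.
\end{gather*}
Hence $P_{(0,3)}=1+\LL+\LL^2-w-w^2$. It follows that, modulo $s^4$,
$$\frac{\sum_{n,d}[S^{[n,n+d]}]t^ns^d}{\sum_n[S^{[n]}]t^n}\equiv
\Exp\Big([S]\sum_{d=1}^3\frac{\prod_{j=1}^{d-1}(\LL-w^j)}{(w)_d}\,s^d\Big).$$
\end{enumerate}
\end{exmp}

\section{A closed formula for the numerator}

After multiplication by $[\GL_d]$ the numerator has an expression which does not
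use coordinates. In this section $k$ may be any field, and the length of a
zero-dimensional sheaf $T$ means $\dim H^0(T)$.

Let $A\subset\{0,\dots,d\}$ be a subset containing $0$ and $d$. For a sheaf $T$
of length $d$, let $\Fl_A(T)$ be the variety of chains of subsheaves whose
lengths are the elements of $A$. Let $C_d(S)$ be the variety of sheaves $T$ of
length $d$ on $S$ together with a basis of $H^0(T)$. It is an open subscheme of
the Quot scheme of $\OO_S^d$. Let $C_{A,\bd}(S)\to C_d(S)$ be the family of the
$\Fl_A(T)\times\Fl^\bd(T)$. For $S=\A^2$ it parametrizes pairs of commuting
$d\times d$ matrices with two invariant flags. Put
$$\gamma_A(q,t)=\sum_{a\in A}t^{-a}\prod_{b\in A\smallsetminus\{a\}}
\frac1{(qt)^{b-a}-1}.$$

\begin{thm}\label{closed}
We have $\gamma_A\in\Z[q][[t]]$, and
$$[\GL_d]\sum_{n\ge0}[S^{[n+\bd]}]t^n=
\Big(\sum_A\gamma_A(\LL,t)\,[C_{A,\bd}(S)]\Big)\sum_{n\ge0}[S^{[n]}]t^n.$$
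The same holds if all subschemes and sheaves are required to be supported at a
given rational point of $S$.
\end{thm}

\begin{proof}
Let $d>0$, and let $a_1$ be the smallest positive element of $A$. Put
$A'=A\smallsetminus\{d\}$ and $A''=\{a-a_1\mid a\in A,\ a>0\}$. If $\omega_a$ is
the summand of index $a$ in $\gamma_A$, then
$$\gamma_{A'}=\sum_{a\in A}\omega_a\big((qt)^{d-a}-1\big),\qquad
\gamma_{A''}=t^{a_1}\sum_{a\in A}\omega_a\big((qt)^{-a}-1\big).$$
Therefore
\begin{equation}\label{gamma}
(1-q^dt^d)\gamma_A=q^dt^{d-a_1}\gamma_{A''}-\gamma_{A'}.
\end{equation}
As $\gamma_{\{0\}}=1$, this shows $\gamma_A\in\Z[q][[t]]$. From now on we put
$q=\LL$ and write $Z_S=\sum_n[S^{[n]}]t^n$.

Let $T$ be a sheaf of length $d$ on $S_\kappa$. Let $X_n(T)$ be the variety of
pairs consisting of an ideal sheaf $I$ of colength $n$ and a surjection
$I\to T$. Put $N_T=\sum_n[X_n(T)]t^n$. We show by induction on $d$, for all
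$\kappa$ at once, that
\begin{equation}\label{NT}
N_T=Z_S\sum_A\gamma_A[\Fl_A(T)].
\end{equation}
The case $d=0$ is trivial. Locally $I$ has a resolution
$0\to\OO^{g-1}\to\OO^g\to I\to0$, so $\dim\Hom(I,T)-\dim\Ext^1(I,T)=d$. By local
duality $\Ext^1(I,T)=\Ext^2(\OO/I,T)$ has the same dimension as
$\Hom(T,\OO/I)$. Thus
\begin{equation}\label{dual}
\dim\Hom(I,T)=d+\dim\Hom(T,\OO/I).
\end{equation}

We stratify the variety of all pairs $(I,\ I\to T)$ by the length of the image.
The pairs with image $T'$ form $X_n(T')$. By induction and Remark \ref{fibre},
the generating series of all these pairs is
$$N_T+Z_S\sum_A\gamma_{A'}[\Fl_A(T)].$$
Next we stratify the variety of all pairs $(I,\ T\to\OO/I)$ by the length of the
kernel. An injection $T/T'\to\OO/I$ has image $\tilde I/I$ for an ideal
$\tilde I$. Giving $I$ and this injection is the same as giving $\tilde I$ and a
surjection $\tilde I\to T/T'$. So the pairs with a given kernel $T'$ of length
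$e$ have the generating series $t^{d-e}N_{T/T'}$. The generating series of all
these pairs is therefore
$$t^dN_T+Z_S\sum_At^{d-a_1}\gamma_{A''}[\Fl_A(T)].$$
By \eqref{dual} the first series is $\LL^d$ times the second. As $1-\LL^dt^d$ is
an invertible power series, \eqref{gamma} gives \eqref{NT}.

Finally consider the frame bundle of the vector bundle $H^0(I_{Z_0}/I_{Z_r})$ on
$S^{[n+\bd]}$. Its class is $[\GL_d][S^{[n+\bd]}]$. It maps to $C_d(S)$ with
fibres $X_n(T)\times\Fl^\bd(T)$. So the theorem follows from \eqref{NT} and
Remark \ref{fibre}. Every step preserves the condition of being supported at a
given point.
\end{proof}

\section{Nestings with a fixed initial part}

Let $k$ again be algebraically closed of characteristic $0$. Fix
$\ba=(a_1\le\dots\le a_h=a)$ with $a_1\ge1$. Let $H^{[\ba,n+\bd]}$ be the
punctual nested Hilbert scheme for the lengths
$a_1,\dots,a_h,n,n+d_1,\dots,n+d_r$. It is empty for $n<a$. Together with
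\eqref{punctual}, the following theorem describes how the class of a punctual
nested Hilbert scheme varies with any single one of its gaps.

\begin{thm}\label{initial}
There is a polynomial $Q\in K_0(V_k)[t]$ such that
$$\sum_{n\ge0}[H^{[\ba,n+\bd]}]t^n=
[H^{[\ba]}]\,\frac{P_\bd(t)}{(\LL t)_d}\,Z(\LL,t)+\frac{Q(t)}{(\LL t)_{a-1}}.$$
\end{thm}

For $d=0$ and $\ba=(2)$ or $(3)$ this is proved in \cite{F-G-L-R}, where $Q$ is
given explicitly. The parametrization used below is a form of the canonical
Hilbert--Burch matrices of \cite{C-V}.

\begin{proof}
For a point of $H^{[\ba]}\times H^{[n+\bd]}$, let $K$ be the smallest ideal of
the first chain and $I$ the largest ideal of the second. Let $W_n$ be the locus
where $I\not\subset K$. By \eqref{punctual} we have to show that
$(\LL t)_{a-1}\sum_n[W_n]t^n$ is a polynomial.

Let $\mm=(x,y)$. As $\mm^a\subset K$, on $W_n$ the ideal $I$ contains an element
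whose leading form has degree less than $a$. Fix $a$ pairwise nonproportional
linear forms. One of them, say $y$, does not divide this leading form, and then
$I\not\subset yR+\mm^a$. We decompose $W_n$ according to the first of our forms
for which the last condition holds. We treat one of these pieces, and use its
form as the coordinate $y$. The piece is defined by conditions on $K$ and
$I+\mm^a$, and on it we have $\lambda_0=\sum_jm_j<a$.

Fix $m$, and let $0<j_1<\dots<j_g$ be the indices with $m_j>0$. Put $j_0=0$. In
the proof of Lemma \ref{affine} we saw that, for given $I_i$, the choices of
$I_{i-1}$ form a torsor under $I_{i+1}/yI_i$. This space is filtered by the
images of the $I_j$, $j>i$, with successive quotients
$I_j/(I_{j+1}+yI_{j-1})\simeq D/x^{m_j}$. Hence the ideals with $m(I)=m$ are
parametrized bijectively by polynomials $b_{ij}\in\kappa[x]$ of degree less than
$m_j$, for $1\le i<j\le j_g$. The ideal is generated by $f_{j_g}=y^{j_g}$ and
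the elements $f_i$ defined recursively by
$$yf_{i-1}=x^{m_i}f_i+\sum_{j>i}b_{ij}f_j,\qquad1\le i\le j_g.$$
These relations give a presentation of $I$, because $I_{j_g}$ is free and
$I_{i-1}/I_i\simeq R/yR$.

We eliminate the generators $f_i$ with $i\ge1$ and $m_i=0$. Put $\mu_c=m_{j_c}$
and $\nu_c=j_c-j_{c-1}$. We obtain the presentation
$$y^{\nu_c}f_{j_{c-1}}=x^{\mu_c}f_{j_c}+\sum_{e\ge c}B_{ce}f_{j_e},
\qquad1\le c\le g.$$
Here $B_{ce}=\sum_iy^{j_c-i}b_{ij_e}$, summed over $j_{c-1}<i\le j_c$ with
$i<j_e$. So $B_{ce}$ is an arbitrary polynomial of degree less than $\mu_e$ in
$x$ and less than $\nu_c$ in $y$, except that $B_{cc}$ is divisible by $y$. The
colength of $I$ is $\sum_c\nu_c\epsilon_c$, where
$\epsilon_c=\mu_c+\dots+\mu_g$. We have
$$a>\epsilon_1>\dots>\epsilon_g>0.$$
In particular there are only finitely many possibilities for $g$ and the
$\mu_c$.

Let $N=\max(a,d)$. The presentation matrix modulo $y^N$ determines the module
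$I/y^NI$. Hence it determines the variety of chains of submodules of $I$ of
colengths $d_0,\dots,d_r$. By the Hilbert--Burch theorem $I$ is the ideal of
maximal minors of this matrix, so the reduction also determines $I+\mm^a$.

Suppose that $\nu_c\ge N$, and increase $\nu_c$ by one. This does not change the
set of reductions modulo $y^N$. It adds $\epsilon_c$ free coefficients which do
not affect the reduction, and it adds $\epsilon_c$ to the colength. By Remark
\ref{fibre} the contribution to $\sum_n[W_n]t^n$ is multiplied by
$(\LL t)^{\epsilon_c}$. So for fixed $\mu_1,\dots,\mu_g$ the sum over the $\nu_c$
is a polynomial divided by $\prod_c(1-(\LL t)^{\epsilon_c})$. This product
divides $(\LL t)_{a-1}$.
\end{proof}

\section{Remarks and questions}

In Example \ref{examples} the coefficients of $P_{S,\bd}$ are polynomials in
$\LL$ and the $[S^{(a)}]$, as they are in \cite{Go}. Theorem \ref{mainthm} makes
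no such claim for general $\bd$. The following corollary shows what is involved
already for $\bd=(0,d)$. Over $\F_q$, let $\#P_{(0,d)}\in\Z[t]$ be the
polynomial obtained from \eqref{punctual} by counting points.

\begin{cor}\label{higman}
$\#P_{(0,d)}(1/q)$ is the number of conjugacy classes of the group $U_d(\F_q)$ of
upper unitriangular $d\times d$ matrices.
\end{cor}

\begin{proof}
We count points in the punctual case of Theorem \ref{closed}. At $t=1/q$ the
function $\gamma_A$ has a pole of order at most $|A|-1$, while $(qt)_d$ vanishes
to order $d$. So only $A=\{0,1,\dots,d\}$ contributes. For this $A$, equation
\eqref{gamma} gives $(qt)_d\gamma_A=\prod_{j=1}^d(q^jt^{j-1}-1)$, whose value at
$t=1/q$ is $(q-1)^d$.

Let $M$ be the number of commuting pairs of strictly upper triangular matrices.
The number of commuting pairs of nilpotent matrices with an invariant complete
flag, divided by $|\GL_d(\F_q)|$, is $M/((q-1)^d|U_d(\F_q)|)$. Hence
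$\#P_{(0,d)}(1/q)=M/|U_d(\F_q)|$. As $M$ is also the number of commuting pairs in
$U_d(\F_q)$, this is the number of conjugacy classes.
\end{proof}

For $d=2$ and $d=3$ the polynomials of Example \ref{examples} take the expected
values $q$ and $q^2+q-1$. In general, Corollary \ref{higman} writes the number of
conjugacy classes as a $\Z[q,q^{-1}]$-linear combination of the numbers
$|H^{[n,n+d]}(\F_q)|$ with $n\le\binom d2$. This is an analogue for Hilbert
schemes of \cite[Theorem 1.2]{Ev}. If all these numbers were polynomials in $q$,
Higman's conjecture \cite{Hi} on $U_d(\F_q)$ would follow. Evidence against that
conjecture is given in \cite{P-S}. We therefore do not expect $[H^{[n,n+d]}]$ to
lie in $\Z[\LL]$ for all $n$ and $d$, but we do not settle this question here.

\end{document}
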